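\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Large Deviation Estimate\\
for Random Walk in Random Scenery.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n=\eta(S_0)+\dots+\eta(S_n)$, where $S$ is a centered walk on $\Z^d$ and
$\eta$ is an independent, symmetric, i.i.d.\ scenery with tail exponent
$1\le\alpha<d/2$. Asselah and Castell proved that the annealed probability of
$\{X_n\ge ny\}$ lies between two bounds of the form
$\exp(-c(ny)^{\alpha/(\alpha+1)})$. We give a short, self-contained proof of
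their result, under weaker hypotheses. The upper bound follows from one
supermartingale, built from the resolvent of the scenery, and one Chernoff
bound. It uses no estimate on local times.
\end{abstract}

{\em Running head}: A short proof for random walk in random scenery.

\section{Introduction}

Let $\{S_k,k\ge0\}$ be a centered random walk on $\Z^d$, with law $\PP_x$ and
expectation $\EE_x$ when started at $x$. Let $\{\eta(x),x\in\Z^d\}$ be symmetric
i.i.d.\ variables, independent of the walk. We write $P$ and $E$ for averages
over both the scenery $\eta$ and the walk started at $0$. The random walk in
random scenery is
\[
X_n:=\sum_{k=0}^n\eta(S_k)=\sum_{x\in\Z^d}l_n(x)\eta(x),
\]
where $l_n(x)$ counts the visits to $x$ up to time $n$. Its limit laws were found
by Kesten and Spitzer \cite{KS}, Borodin \cite{Bor} and Bolthausen \cite{Bol}.

Suppose that $d\ge3$, and that for some $\alpha,c_\alpha>0$
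\begin{equation}\label{tail}
\log P(\eta(0)>t)\sim-c_\alpha t^\alpha\quad\text{as }t\to\infty.
\end{equation}
Set $a:=\alpha/(\alpha+1)$. For fixed $y>0$, the decay of $P(X_n\ge ny)$ depends
on $\alpha$ as follows.
\begin{itemize}
\item For $\alpha<1$, Gantert, van der Hofstad and K\"onig \cite{GHK} found the
speed $n^a$. The deviation is produced by a single site, which carries a large
value and is visited often.
\item For $\alpha>d/2$, Gantert, K\"onig and Shi \cite{GKS} found the speed
$n^{d/(d+2)}$. The walk stays in a large ball, throughout which the scenery is
biased.
\item For $1\le\alpha<d/2$, Asselah and Castell \cite{AC1} showed that the speed
is again $n^a$. They divide the range of the walk into about $\log\log n$ level
sets of $l_n$, and sum over the possible positions of each level set by means
of a localization lemma. This analysis was extended to other scales in
\cite{AC2}, for $d\ge5$. Asselah \cite{A} refined it to show that
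$n^{-a}\log P(X_n\ge ny)$ converges, for the lazy simple walk with $d\ge5$ and
$\alpha>1$.
\end{itemize}

We give a new proof of the main result of \cite{AC1}, which is Proposition 1.1
there.

\begin{proposition}\label{main}
Let the increments of the walk be i.i.d., centered, and not confined to a
hyperplane. Let the scenery be i.i.d.\ and symmetric, and satisfy \eqref{tail}
with $1\le\alpha<d/2$. There are constants $c_1,c_2>0$, independent of $y$, such
that for every $y>0$ and all $n$ large enough,
\begin{equation}\label{main.eq}
\exp\big(-c_1(ny)^a\big)\le P(X_n\ge ny)\le\exp\big(-c_2(ny)^a\big).
\end{equation}
\end{proposition}

In \cite{AC1} the increments must also have exponential moments, and the scenery
must have a density decreasing on $\R^+$. Neither condition is needed here. As
in \cite{AC1}, the constants $c_1$ and $c_2$ do not match.

The upper bound comes from an inequality for nonnegative sceneries, valid for
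every $n$. Let $G(x):=\sum_{k\ge0}\PP_0(S_k=x)$ be the Green function. For
$\beta\ge1$, set
\[
\Gamma_\beta:=\|G\|_{\ell^q(\Z^d)},\quad\text{where }
\frac1\beta+\frac1q=1.
\]
This number is finite when $\beta<d/2$ (Lemma~\ref{walk}), and this is the only
way in which the dimension enters.

\begin{proposition}\label{conc}
Let $1\le\beta<d/2$, and let $\{V(x),x\in\Z^d\}$ be nonnegative i.i.d.\
variables, independent of the walk. Suppose that $\sigma>0$ satisfies
\begin{equation}\label{sigma}
E\big[e^{(V(0)/\sigma)^\beta}\big]\le e,\qquad\text{and set}\quad
m:=\sigma\log E\big[e^{V(0)/\sigma}\big].
\end{equation}
Then, for all $n\ge1$ and $\delta>0$,
\[
P\Big(\sum_{k=0}^{n-1}V(S_k)\ge n(m+2\delta)\Big)\le(n+2)
\exp\bigg(-\Big(\frac{n\delta^2}{6\sigma\Gamma_\beta(m+\delta)}
\Big)^{\frac{\beta}{\beta+1}}\bigg).
\]
\end{proposition}

The idea is to look at the {\em expected} amount of scenery $u(x)$ collected by
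a walk started at $x$ and killed after a geometric time of mean $T$. This is a
sum of independent variables with deterministic weights, so an excess of order
$T$ costs $\exp(-cT^\beta)$. If the walk meets no site with such an excess, a
supermartingale shows that the deviation costs $\exp(-cn/T)$. The two costs
agree when $T$ is of order $n^{1/(\beta+1)}$. Thus there are no level sets and
no sum over subsets of $\Z^d$, and $\alpha=1$ is covered by the same argument.

The tools are classical. That a bound on the mean of an additive functional
controls its exponential moments is Khas'minskii's principle \cite{K}, of which
the localization lemma of \cite{AC1} is also an instance. Our supermartingale is
of the type used by Donsker and Varadhan \cite{DV}. The closest precedent we know
for the overall scheme is the work of Deuschel and Fukushima \cite{DF} on
quenched deviations in a scenery with polynomial tails. They first prove
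concentration for expected additive functionals, and then deduce tail bounds for
the walk. They work with level sets of the scenery, and obtain the exponent of the
speed up to $o(1)$. The lower bound uses the one-site strategy of \cite{GHK,AC1}.

Section~\ref{model} fixes the hypotheses. The lower bound is proved in
Section~\ref{lower}. Section~\ref{upper} contains the upper bound and the proof
of Proposition~\ref{conc}. Two standard facts about the walk are proved in the
Appendix.

\section{Model}\label{model}

\noindent{\bf Assumptions on the random walk.}
We take $S_k=S_0+\xi_1+\dots+\xi_k$, where the $\xi_i$ are i.i.d.\ in $\Z^d$,
integrable and centered. We assume that no hyperplane contains the support of
$\xi_1$. This condition is implicit in \cite{AC1}, where it is needed for the
Green function estimate; without it the result fails, for instance when
$\xi_1=0$. We only use the following consequences.

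\begin{lemma}\label{walk}
{\rm(i)} $\Gamma_\beta<\infty$ for $1\le\beta<d/2$.
{\rm(ii)} $\PP_0(S_j=0)>0$ for some $j\ge1$.
\end{lemma}

\noindent{\bf Assumptions on the scenery.}
The $\eta(x)$ are i.i.d.\ and symmetric, and \eqref{tail} holds with
$1\le\alpha<d/2$. Write $t_+:=\max(t,0)$. By \eqref{tail}, the variable
$\exp(\kappa\,\eta(0)_+^\alpha)$ is integrable for $\kappa<c_\alpha$. By
dominated convergence, we can therefore fix $\sigma_1>0$ such that
\begin{equation}\label{sigma1}
E\big[e^{(\eta(0)_+/\sigma_1)^\alpha}\big]\le e.
\end{equation}

\noindent{\bf Some notations.}
We put $b:=1-a=1/(\alpha+1)$, so that $b\alpha=a$. The transition operator of the
walk is $Qf(x):=\EE_x[f(S_1)]$.

\section{Lower Bound}\label{lower}

Take $j$ as in Lemma~\ref{walk}(ii), and set $p:=\PP_0(S_j=0)$ and
$k:=\lceil(ny)^a\rceil$. Since $a<1$, we have $jk\le n$ for large $n$. Then
$X_n\ge ny$ as soon as
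\[
S_j=S_{2j}=\dots=S_{kj}=0,\qquad\eta(0)>(ny)^b,\qquad\text{and}\qquad
\sum_{x\ne0}l_n(x)\eta(x)\ge0.
\]
Given the walk and $\eta(0)$, the last sum is symmetric, so it is nonnegative
with probability at least $1/2$. Hence
\[
P(X_n\ge ny)\ge\tfrac12\,p^k\,P\big(\eta(0)>(ny)^b\big).
\]
By \eqref{tail}, the lower bound in \eqref{main.eq} holds with any
$c_1>c_\alpha+\log(1/p)$.

\section{Upper Bound}\label{upper}

We first deduce the upper bound from Proposition~\ref{conc}. Fix $y>0$ and set
$\delta:=y/12$. For $L>0$, define two nonnegative sceneries
\[
V_1:=(\eta-L)_+,\qquad V_2:=\min\big((\eta+L)_+,2L\big),\qquad
\text{so that}\quad\eta\le V_1+V_2-L.
\]
\begin{itemize}
\item By \eqref{sigma1}, $V_1$ satisfies \eqref{sigma} with exponent $\alpha$ and
$\sigma=\sigma_1$, whatever $L$ is. The corresponding number $m_1$ tends to $0$
as $L\to\infty$, by dominated convergence. Fix $L$ such that $m_1\le\delta$.
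\item Fix $\beta\in(\alpha,d/2)$. Since $V_2\le2L$, it satisfies \eqref{sigma}
with exponent $\beta$ and any $\sigma=\sigma_2\ge2L$. As $\sigma_2\to\infty$, the
corresponding number $m_2$ tends to $E[V_2(0)]$, which equals $L$ by symmetry.
Fix $\sigma_2$ such that $m_2\le L+\delta$.
\end{itemize}
If $\sum_{k=0}^nV_i(S_k)<(n+1)(m_i+2\delta)$ for both $i=1$ and $i=2$, then
$X_n<6\delta(n+1)\le ny$. Applying Proposition~\ref{conc} to $V_1$ and to $V_2$,
with $n+1$ in place of $n$, we obtain
\[
P(X_n\ge ny)\le(n+3)\bigg[
\exp\Big(-\Big(\frac{ny}{144\,\sigma_1\Gamma_\alpha}\Big)^{a}\Big)
+\exp\Big(-c(y)\,n^{\frac{\beta}{\beta+1}}\Big)\bigg],
\]
with $c(y)>0$. The second term is negligible, because $\beta/(\beta+1)>a$. So the
upper bound in \eqref{main.eq} holds with any
$c_2<(144\,\sigma_1\Gamma_\alpha)^{-a}$, and this threshold does not depend on
$y$.

\begin{remark}
The splitting serves only to make $c_2$ independent of $y$. If $c_2$ may depend
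on $y$, it is enough to apply Proposition~\ref{conc} once, to $(\eta+L)_+$ with
$L$ and $\sigma$ large.
\end{remark}

It remains to prove Proposition~\ref{conc}. Let $V,\beta,\sigma,m$ be as in its
statement, and write $\Gamma:=\Gamma_\beta$. For $T>0$, put $\rho:=T/(T+1)$ and
\[
g(z):=\sum_{k\ge0}\rho^{k+1}\PP_0(S_k=z),\qquad
u(x):=\sum_{z\in\Z^d}g(z)V(x+z)=\sum_{k\ge0}\rho^{k+1}Q^kV(x).
\]
Note that $g\le G$ and $\sum_zg(z)=T$. The field $u$ is stationary and has finite
mean, so almost surely it is finite at every site. It satisfies $u=\rho(V+Qu)$,
that is,
\begin{equation}\label{resolvent}
Qu=u+\frac uT-V.
\end{equation}

\subsection{Contribution of the scenery}

\begin{lemma}\label{scenery}
For all $T,t>0$, we have $P\big(u(0)>mT+3\sigma\Gamma t\big)\le e^{-t^\beta}$.
\end{lemma}

\begin{proof}
Set $W:=V(0)/\sigma$. For $0\le s\le1$, Jensen's inequality gives
\[
\log E[e^{sW}]\le s\log E[e^W]=sm/\sigma.
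\]
For $s>1$ and $\beta>1$, Young's inequality $sW\le s^q+W^\beta$ and \eqref{sigma}
give
\[
\log E[e^{sW}]\le s^q+1\le2s^q.
\]
Take $\lambda:=t^{\beta-1}/(\sigma\Gamma)$ and
$s_z:=\lambda\sigma g(z)=t^{\beta-1}g(z)/\Gamma$. If $\beta=1$, every $s_z$ is at
most $1$. If $\beta>1$, then $\sum_zs_z^q\le t^{(\beta-1)q}=t^\beta$. In both
cases, independence yields
\[
\log E\big[e^{\lambda u(0)}\big]=\sum_{z}\log E[e^{s_zW}]\le\lambda mT+2t^\beta.
\]
Since $3\lambda\sigma\Gamma t=3t^\beta$, Markov's inequality concludes the proof.
\end{proof}

\subsection{Contribution of the walk}

Here the scenery is frozen: $V$ is any nonnegative function for which $u$ is
finite.

\begin{lemma}\label{super}
For all $T,M,r>0$ and $n\ge1$,
\[
\PP_0\Big(\sum_{k=0}^{n-1}V(S_k)\ge\frac{nM}T+2Mr,\ \
\max_{0\le k<n}u(S_k)\le M\Big)\le2e^{-r}.
\]
\end{lemma}

\begin{proof}
We may assume that $u(0)\le M$, since otherwise the event has probability zero.
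Set $h:=M+u$ and $f:=(V-u/T)/h$. By \eqref{resolvent}, $Qh=(1-f)h\le e^{-f}h$.
Therefore
\[
Z_n:=h(S_n)\exp\Big(\sum_{k=0}^{n-1}f(S_k)\Big)
\]
is a positive supermartingale, and $\EE_0[Z_n]\le h(0)\le2M$. At a site where
$u\le M$,
\[
f=\frac V{M+u}-\frac1T\,\frac u{M+u}\ge\frac V{2M}-\frac1{2T}.
\]
On the event of the lemma we thus have $\sum_{k<n}f(S_k)\ge r$. As $h\ge M$
everywhere, this forces $Z_n\ge Me^r$, and Markov's inequality gives the result.
\end{proof}

\subsection{Proof of Proposition~\ref{conc}}

Define $t$, $T$ and $M$ by
\[
t^{\beta+1}=\frac{n\delta^2}{6\sigma\Gamma(m+\delta)},\qquad
T=\frac{3\sigma\Gamma t}\delta,\qquad
M=mT+3\sigma\Gamma t=(m+\delta)T.
\]
Then $2Mt^\beta=n\delta$, so that $nM/T+2Mt^\beta=n(m+2\delta)$. Since $u$ is
stationary and independent of the walk, each $u(S_k)$ has the law of $u(0)$.
Lemma~\ref{scenery}, and Lemma~\ref{super} with $r=t^\beta$, give
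\[
P\Big(\sum_{k=0}^{n-1}V(S_k)\ge n(m+2\delta)\Big)
\le nP\big(u(0)>M\big)+2e^{-t^\beta}\le(n+2)e^{-t^\beta}.
\]
This is the stated bound. \qed

\section{Appendix}

We include the standard proof of Lemma~\ref{walk}.

\subsection{On the Green function}

Let $p_k(x):=\PP_0(S_k=x)$. We first check the classical bound
$\|p_k\|_\infty\le Ck^{-d/2}$ for $k\ge1$. The differences of points of the
support of $\xi_1$ span $\R^d$, so $\xi_1-\xi_2$ takes linearly independent
values $v_1,\dots,v_d$, each with probability at least some $c>0$. The
characteristic function $\phi$ of $\xi_1$ then satisfies
\[
1-|\phi(\theta)|^2=E\big[1-\cos(\theta\cdot(\xi_1-\xi_2))\big]
\ge c\sum_{i=1}^d\big(1-\cos(\theta\cdot v_i)\big).
\]
When $\theta$ is uniform on $[-\pi,\pi]^d$, the angles $\theta\cdot v_i$ are
independent and uniform modulo $2\pi$, since no nontrivial integer combination
of the $v_i$ vanishes. By Fourier inversion,
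\[
\|p_k\|_\infty\le\int_{[-\pi,\pi]^d}|\phi(\theta)|^k\frac{d\theta}{(2\pi)^d}
\le\Big(\int_{-\pi}^\pi e^{-ck(1-\cos s)/2}\frac{ds}{2\pi}\Big)^d\le Ck^{-d/2}.
\]
As $\|p_k\|_1=1$, we have $\|p_k\|_q\le\|p_k\|_\infty^{1/\beta}$. Hence
\[
\Gamma_\beta\le\sum_{k\ge0}\|p_k\|_q\le1+C^{1/\beta}\sum_{k\ge1}k^{-d/(2\beta)},
\]
which is finite for $\beta<d/2$. This proves (i).

\subsection{On returns to the origin}

The origin belongs to the convex hull of the support of $\xi_1$. Otherwise some
$\theta\ne0$ would satisfy $\theta\cdot\xi_1\ge0$ almost surely, and centering
would force $\theta\cdot\xi_1=0$, which is excluded. Thus $\sum_it_iw_i=0$ for
finitely many points $w_i$ of the support and some $t_i>0$. This linear system in
the $t_i$ has integer coefficients, so it has a solution in positive rationals,
and then one in positive integers $n_i$. Taking $n_i$ steps equal to $w_i$ for
each $i$ brings the walk back to $0$. This proves (ii), with $j=\sum_in_i$.

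\end{document}
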